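\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HHH}{\operatorname{HHH}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\codinv}{\operatorname{codinv}}
\newcommand{\Ht}{\tilde H}
\newcommand{\one}{\mathbf 1}
\newcommand{\rr}{\mathbf r}
\newcommand{\TT}{\mathsf T}
\newcommand{\Gtop}{G^{\mathrm{top}}}
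\newcommand{\ip}[1]{\langle #1\rangle}

\title{A short proof of the higher Catalan formula for torus knot homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hogancamp's theorem that the triply graded
Khovanov-Rozansky homology of the $(n,nm+1)$ torus knot is computed by the
hook components of $\nabla^m e_n$. The proof uses neither categorified Young
symmetrizers nor the shuffle theorem. On the topological side it rests on two
Gaussian eliminations and one Koszul complex. On the symmetric function side it
rests on classical Pieri sums and a product formula for nonsymmetric
Hall-Littlewood polynomials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Khovanov and Rozansky \cite{KR08} lifted the HOMFLY-PT polynomial to a triply
graded homology theory. For torus knots this theory is governed by Macdonald
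polynomials. An early prediction of this kind was Gorsky's conjecture
\cite{Gor12}, which finds the $q,t$ Catalan polynomial in the homology of the
$(n,n+1)$ torus knot. Hogancamp proved it in the following stronger form.

\begin{theorem}[\cite{Hog17}]\label{thm:main}
For all $n,m\geq1$, the triply graded homology of the $(n,nm+1)$ torus knot has
Poincar\'e series
\[
\frac1{1-q}\sum_{k=0}^n\ip{\nabla^me_n,h_ke_{n-k}}\,a^k .
\]
The coefficients of this sum are the higher $q,t$ Catalan polynomial of
\cite{GH96}, for $k=0$, and the higher $q,t$ Schr\"oder polynomials of
\cite{Son05}.
\end{theorem}

Here $\nabla$ is the Bergeron-Garsia operator and $\ip{-,-}$ is the Hall inner
product. The gradings are fixed in \S\ref{subsec:soergel} and agree with those
of \cite{Hog17}.

The original proof depends on two substantial theories. The homology is
computed with the categorified Young symmetrizers of \cite{Hog18}, and the
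answer is identified with $\nabla^me_n$ by the rational shuffle theorem
\cite{CM18,Mel21}. Our aim is to prove Theorem \ref{thm:main} without either.
We assume only the standard facts listed in \S\ref{sec:background} and the
braid relations for Demazure-Lusztig operators.

\subsection{The recursion}
Let $n,N\geq1$ be coprime and put $\delta=(n-1)(N-1)/2$. Consider the following
rules for pairs of binary words. In each rule, $l$ is the number of ones in
either word on the left.
\begin{enumerate}\setlength{\itemsep}{2pt}
\item[(K0)] $p(\varnothing,w)=1$.
\item[(K1)] $p(1v,1w)=(q^{l-1}+a)\,p(v,w)$.
\item[(K2)] $p(0v,1w)=p(v,w1)$.
\item[(K3)] $p(1v,0w)=p(v1,w)$.
\item[(K4)] $p(0v,0w)=q^{-l}\big(p(v1,w1)+t\,p(v0,w0)\big)$.
\end{enumerate}

\begin{theorem}\label{thm:recursion}
These rules determine $p(0^{n-1}1,0^{N-1}1)$. The homology of the $(n,N)$ torus
knot is free over $\Z$, with Poincar\'e series
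$\frac{q^\delta}{1-q}\,p(0^{n-1}1,0^{N-1}1)$.
\end{theorem}

\subsection{Combinatorial formulas}\label{subsec:formulas}
Let $\mathcal I$ be the finite set of all $\Delta\subset\Z_{\geq0}$ which
contain $0$ and are closed under adding $n$ and adding $N$. For
$\Delta\in\mathcal I$ and $u\in\Z$ put
\begin{gather*}
G=\Delta\smallsetminus(\Delta+N),\qquad
\Gtop=\{g\in G\mid g+n\notin G\},\qquad
d(u)=\#\{g\in G\mid u<g<u+n\},\\
\area(\Delta)=\#(\Z_{\geq0}\smallsetminus\Delta),\qquad
\codinv(\Delta)=\#\{(g,g')\mid g\in G,\ g'\notin\Delta,\ g<g'<g+n\}.
\end{gather*}
The two sides of Theorem \ref{thm:main} meet in the polynomial
\[
S_{n,N}=\sum_{\Delta\in\mathcal I}t^{\area(\Delta)}q^{\delta-\codinv(\Delta)}
\prod_{u\in\Gtop}\big(1+aq^{-d(u)}\big).
\]

\begin{theorem}\label{thm:sum}
We have $q^\delta p(0^{n-1}1,0^{N-1}1)=S_{n,N}$.
\end{theorem}

\begin{theorem}\label{thm:nabla}
For $n,m\geq1$ we have $\sum_k\ip{\nabla^me_n,h_ke_{n-k}}a^k=S_{n,nm+1}$.
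\end{theorem}

The formula in Theorem \ref{thm:main} follows at once from these three
statements. The polynomial $\ip{\nabla^me_n,e_n}$ is the higher Catalan
polynomial as defined in \cite{GH96}. The description of all the coefficients
by parking functions is recovered in Corollary \ref{cor:parking}.

\subsection{Relation to earlier work}
The method of computing homology by recursion and parity is due to Elias and
Hogancamp \cite{EH19}. It was extended in \cite{Hog17,Mel22,HM19}, always using
the symmetrizers of \cite{Hog18}. Rules (K0)--(K4) are those of Hogancamp and
Mellit \cite{HM19} with $q$ and $t$ exchanged.

The closest precedent for \S\ref{sec:homology} is the work of Conners
\cite{Con23}. He obtained the exchanged recursion from column projectors in
$y$-ified homology, that is, with curved complexes. We use a single bimodule in
place of the projector, and ordinary complexes. What makes this possible is
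that the induction can also carry the statement that the homology is free over
a polynomial ring. Our exact triangle is a form of the simplest colored skein
relation of Hogancamp, Rose and Wedrich \cite{HRW21}, and the resolution in
\S\ref{subsec:rels2} is of the kind used in \cite{KR08}. We prove what we need
of both.

The statistics above, and the way the recursion builds the sets $\Delta$, come
from Gorsky, Mazin and Vazirani \cite{GM13,GMV20}.

The plan of \S\ref{sec:nabla} is taken from the proof of the shuffle theorem by
Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS23}. One starts from
Negu\c t's constant term formula \cite{Neg15,GN15} and expands it with a
nonsymmetric Cauchy identity. Lemmas \ref{lem:cauchy} and \ref{lem:pieri} are
versions of their Cauchy identity and Pieri rule. For hook components we can
shorten the argument in two places. A brief induction (Proposition
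\ref{prop:CT}) replaces the elliptic Hall algebra, and a product formula
(Proposition \ref{prop:product}) replaces the theory of LLT polynomials. We do
not obtain the full shuffle theorem in this way. For another recent route to
that theorem see \cite{DIIP26}, and for an elementary treatment of the ordinary
$q,t$ Catalan polynomial see \cite{BHLY26}.

\subsection{Outline of the paper}
Section \ref{sec:background} lists the facts we quote. Theorems
\ref{thm:recursion}, \ref{thm:sum} and \ref{thm:nabla} are proved in
\S\ref{sec:homology}, \S\ref{sec:sum} and \S\ref{sec:nabla}, respectively.

\section{Background}\label{sec:background}

\subsection{Soergel bimodules}\label{subsec:soergel}
Let $R=\Z[x_1,\dots,x_n]$ with $\deg x_i=2$. On a graded $R$-bimodule, $x_i$
denotes the left action and $x_i'$ the right action. Tensor products over $R$
are written by juxtaposition. In a complex, the term in homological degree zero
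is underlined.

The variables $Q,A,T$ record the internal, Hochschild and homological degrees,
and also denote the shifts raising these degrees by one. Put
\[
q=Q^2,\qquad t=T^2Q^{-2},\qquad a=AQ^{-2},\qquad \kappa=qT^{-1}.
\]
The Hochschild cohomology $\HH(M)$ of a bimodule is the cohomology of the
Koszul complex $M\otimes\Lambda[\theta_1,\dots,\theta_n]$, with differential
$\sum(x_i-x_i')\theta_i$ and $\deg\theta_i=a$. The two actions of $R$ on it
agree. For a complex $C$ of bimodules, $\HHH(C)$ is the homology of the complex
obtained by applying $\HH$ to each term. It is an $R$-module, and $\HHH$ takes
exact triangles in the homotopy category to long exact sequences.

Let $s_i$ be the transposition $(i,i+1)$ and let $B_i=R\otimes_{R^{s_i}}R$,
generated in degree zero. The Rouquier complex of the braid generator
$\sigma_i\in\Br_n$ is
\[
F(\sigma_i)=q^{-1}\big(\underline{B_i}\to R\big),
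\]
where the map is multiplication. For a positive braid word $\beta$, the complex
$F(\beta)$ is the corresponding tensor product. All our braids are positive. We
use three standard facts \cite{Rou06,Kho07,Kra10}.
\begin{enumerate}
\item[(S1)] Up to homotopy equivalence, $F(\beta)$ depends only on the braid.
\item[(S2)] There is a natural isomorphism $\HH(MM')\cong\HH(M'M)$ for
bimodules which are free of finite rank on each side.
\item[(S3)] On $F(\beta)$, the endomorphism $x_j'$ is homotopic to
$x_{\pi(j)}$, where $\pi$ is the permutation of $\beta$.
\end{enumerate}

Put $X_j=\sigma_{n-1}\cdots\sigma_{j+1}\sigma_j\in\Br_n$, with $X_j=1$ for
$j\geq n$. The homology of the $(n,N)$ torus knot is
\begin{equation}\label{eq:normalization}
q^\delta\kappa^{n-1}\HHH\big(F(X_1^N)\big).
\end{equation}
This is the normalization of \cite{Hog17}. There each crossing carries an extra
shift $Q$, and an overall shift $t^{(1-n)/2}$ is applied.

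\subsection{Macdonald polynomials}
The \emph{weight} of a cell of a partition $\mu$ is
$\chi=q^{\mathrm{coarm}}t^{\mathrm{coleg}}$. Let $b_\mu$ and $\tau_\mu$ be the
sum and the product of the weights of $\mu$. Let $M=(1-q)(1-t)$ and
\[
\Pi_\mu=\prod_{\chi\neq1}(1-\chi),\qquad
w_\mu=\prod_{\text{cells}}(q^{\mathrm{arm}}-t^{\mathrm{leg}+1})
(t^{\mathrm{leg}}-q^{\mathrm{arm}+1}).
\]
The operator $\nabla$ is defined on the modified Macdonald polynomials by
$\nabla\Ht_\mu=\tau_\mu\Ht_\mu$. The Pieri coefficients are defined by
$e_1\Ht_\mu=\sum_\lambda d_{\lambda\mu}\Ht_\lambda$ and
$e_1^\perp\Ht_\lambda=\sum_\mu c_{\lambda\mu}\Ht_\mu$. In both sums $\lambda$
is $\mu$ with one cell added, and $\chi_{\lambda/\mu}$ denotes the weight of
that cell. Finally, define a power series in $1/z$ by
\[
Y_\mu(z)=\frac1{1-1/z}\prod_{\chi}\omega(\chi/z),\qquad
\omega(x)=\frac{(1-x)(1-qtx)}{(1-qx)(1-tx)},
\]
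where $\chi$ runs over the weights of $\mu$. For $\mu$ a partition of $n\geq1$
we use the following classical identities.
\begin{gather}
e_n=\sum_{\lambda\vdash n}\frac{Mb_\lambda\Pi_\lambda}{w_\lambda}\Ht_\lambda,
\qquad
\sum_k\ip{\Ht_\mu,h_ke_{n-k}}a^k=\prod_\chi(\chi+a),\label{eq:M1}\\
\sum_\lambda\frac{d_{\lambda\mu}\,\chi_{\lambda/\mu}}{1-\chi_{\lambda/\mu}/z}
=Y_\mu(z),\qquad
M\sum_\nu\frac{c_{\mu\nu}}{1-qt\chi_{\mu/\nu}/z}=1-z+\frac z{Y_\mu(z)},
\label{eq:M2}\\
\frac{d_{\lambda\mu}}{w_\mu}=\frac{Mc_{\lambda\mu}}{w_\lambda}.\label{eq:M3}
\end{gather}
The expansion of $e_n$ is from \cite{GH96}. The other identities are collected,
with references, in \cite[\S2]{GXZ14}. In particular, \eqref{eq:M2} is the
generating function form of Proposition 2.3 there, since
$Y_\mu(z)=\sum_kh_k[1-Mb_\mu]z^{-k}$. The constant term of its second identity
reads $\sum_\nu c_{\mu\nu}=b_\mu$.

\section{Some complexes of Soergel bimodules and their homology}
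\label{sec:homology}

\subsection{The complexes}
For $0\leq l\leq n$ let $W_l=R\otimes_{R^{S_l}}R$, where $S_l$ permutes
$x_1,\dots,x_l$. Thus $W_0=W_1=R$. We regard $W_l$ as a ring generated by the
$x_i$ and $x_i'$.

\begin{definition}
For $\beta\in\Br_n$ put $H_l(\beta)=\kappa^{n-l}\HHH(F(\beta)W_l)$. Suppose
that $H_l(\beta)$ lies in even homological degrees and is free of finite rank
over $\Z[x_1,\dots,x_l]$. Then $p_l(\beta)$ denotes its graded rank. Otherwise
$p_l(\beta)$ is undefined. The pair $(l,\beta)$ is \emph{connected} if every
cycle of the permutation of $\beta$ meets $\{1,\dots,l\}$.
\end{definition}

For $\beta\in\Br_{n-1}$, let $\beta^+\in\Br_n$ be its image under
$\sigma_i\mapsto\sigma_{i+1}$. Let
$J_{l+1}=\sigma_l\cdots\sigma_1\,\sigma_1\cdots\sigma_l$.

\begin{proposition}\label{prop:rules}
In each of the following, if the right side is defined then so is the left
side, and the two are equal.
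\begin{enumerate}\setlength{\itemsep}{2pt}
\item[(R1)] $p_l(\beta\sigma_i)=p_l(\beta)$ for $i<l$.
\item[(R2)] $p_l(\beta\sigma_i)=p_l(\sigma_i\beta)$ for $i>l$.
\item[(R3)] $p_l(\beta J_{l+1})=q^{-l}\big(p_{l+1}(\beta)+t\,p_l(\beta)\big)$
for $1\leq l<n$, provided $(l,\beta)$ is connected.
\item[(R4)] $p_{l+1}(\beta^+)=(q^l+a)\,p_l(\beta)$ for $0\leq l<n$.
\item[(R5)] $p_l(\beta^+\sigma_1\cdots\sigma_l)=p_l(\beta)$ for $1\leq l<n$.
\end{enumerate}
\end{proposition}

In each relation, if the pair on the left is connected then so are the pairs on
the right. Indeed, a cycle which violates the condition on the right gives one
which violates it on the left.

\subsection{Relations I}\label{subsec:rels1}
Let $i<l$, and let $\bar x$ denote the action of $x_{i+1}$ between the two
factors of $B_iW_l$. Since $R$ has basis $1,x_{i+1}$ over $R^{s_i}$, we have
\begin{equation}\label{eq:BW}
B_iW_l=W_l[\bar x]/(\bar x-x_i)(\bar x-x_{i+1})=W_l\oplus W_l\bar x .
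\end{equation}
The differential of $F(\sigma_i)W_l$ is the identity on the first summand.
Cancelling it gives $F(\sigma_i)W_l\simeq W_l$, which proves (R1). For $i>l$
the complex $F(\sigma_i)$ commutes with $W_l$, and $x_j=x_j'$ on it for
$j\leq l$. So (R2) follows from (S2).

Now fix $1\leq l<n$ and put $y=x_{l+1}'$. For $1\leq j\leq l+2$ define
\[
A_j=W_{l+1}\Big/\prod_{i=j}^{l+1}(y-x_i).
\]
Then $A_1=W_{l+1}$, $A_{l+1}=W_l$ and $A_{l+2}=0$. For $j\leq l+1$ define
\[
U_j=\big(\underline{A_j}\xrightarrow{\ 1\ }A_{j+1}\big),\qquad
V_j=\big(qA_{j+1}\xrightarrow{\,y-x_j\,}\underline{A_j}\big).
\]

\begin{lemma}\label{lem:UV}
We have $F(\sigma_1\cdots\sigma_l)W_l\simeq q^{-l}U_1$ and
$F(\sigma_l\cdots\sigma_1)V_1\simeq W_l$.
\end{lemma}

\begin{proof}
Since $U_{l+1}=V_{l+1}=W_l$, it suffices to show for $2\leq j\leq l+1$ that
\[
qF(\sigma_{j-1})U_j\simeq U_{j-1},\qquad qF(\sigma_{j-1})V_{j-1}\simeq qV_j .
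\]
Write $B=B_{j-1}$. Let $\xi$ and $\eta$ be the actions of $y-x_j$ and
$y-x_{j-1}$ on the second factor of $BW_{l+1}$. By \eqref{eq:BW}, both $1,\xi$
and $1,\eta$ are bases of $BW_{l+1}$ over $W_{l+1}$, and
\[
\xi+\eta=2y-x_{j-1}-x_j,\qquad \xi\eta=(y-x_{j-1})(y-x_j).
\]
Put $P=\prod_{i=j+1}^{l+1}(y-x_i)$. Then $BA_{j+1}$, $BA_j$ and $BA_{j-1}$ are
the quotients of $BW_{l+1}$ by $P$, $P\xi$ and $P\xi\eta$. The ideal generated
by $P\xi$ is spanned over $W_{l+1}$ by $P\xi$ and $P\xi\eta$. Hence
\[
BA_{j+1}=A_{j+1}\oplus A_{j+1}\xi,\qquad
BA_j=A_{j-1}\oplus A_{j+1}\xi,\qquad
BA_{j-1}=A_{j-1}\oplus A_{j-1}\xi .
\]
The multiplication map $B\to R$ sends $1\mapsto1$ and $\xi\mapsto y-x_j$.

The complex $qF(\sigma_{j-1})U_j$ is therefore
\[
\underline{A_{j-1}\oplus A_{j+1}\xi}\longrightarrow
(A_{j+1}\oplus A_{j+1}\xi)\oplus A_j\longrightarrow A_{j+1}.
\]
Cancel the isomorphisms $A_{j+1}\xi\to A_{j+1}\xi$ and $A_{j+1}\to A_{j+1}$ by
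Gaussian elimination. The component $A_{j-1}\to A_{j+1}\xi$ is zero, so no
correction term arises. Up to sign, what remains is $U_{j-1}$.

The complex $qF(\sigma_{j-1})V_{j-1}$ is
\[
q(A_{j-1}\oplus A_{j+1}\xi)\longrightarrow
\underline{(A_{j-1}\oplus A_{j-1}\xi)\oplus qA_j}\longrightarrow A_{j-1}.
\]
The map into the bracketed summand is multiplication by $\eta$. It sends
$1\mapsto(2y-x_{j-1}-x_j)-\xi$ and $\xi\mapsto(y-x_{j-1})(y-x_j)$. Cancel the
isomorphisms $qA_{j-1}\to A_{j-1}\xi$ and $A_{j-1}\to A_{j-1}$. The component
$qA_{j+1}\xi\to A_{j-1}\xi$ is zero, so again there is no correction. Up to
sign, what remains is $qV_j$.
\end{proof}

\begin{proof}[Proof of (R3)]
Let $K=(qW_{l+1}\xrightarrow{y-x_1}\underline{W_{l+1}})$. Its differential is
the composite $qA_1\to qA_2\to A_1$ of the differentials of $qU_1$ and $V_1$.
The octahedral axiom gives an exact triangle $qT^{-1}U_1\to K\to V_1$. Rotating
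it and using $T^2=qt$, we get an exact triangle
\[
q^{-l}t\,V_1\longrightarrow q^{-l}U_1\longrightarrow q^{-l}\kappa^{-1}K .
\]
Tensor on the left with $C=F(\beta\sigma_l\cdots\sigma_1)$ and apply
$\kappa^{n-l}\HHH$. By Lemma \ref{lem:UV} this gives a long exact sequence of
$R$-modules
\begin{equation}\label{eq:LES}
\cdots\to q^{-l}t\,H_l(\beta)\to H_l(\beta J_{l+1})\to
q^{-l}\kappa^{n-l-1}\HHH(CK)\to\cdots .
\end{equation}

The complex $CK$ is the cone of $y-x_1$, acting on the second factor of
$CW_{l+1}$. By the proof of (R1),
$\kappa^{n-l-1}\HHH(CW_{l+1})\cong H_{l+1}(\beta)$. Let $\pi$ be the
permutation of $\beta$. By (S3), the map induced on $H_{l+1}(\beta)$ is
multiplication by $x_{l+1}-x_{\pi(l+1)}$. For $i>l+1$ we have $x_i=x_i'$ on
$W_{l+1}$, so (S3) also shows that $x_i=x_{\pi(i)}$ on $H_{l+1}(\beta)$.
Follow the cycle of $l+1$ until it first returns to $\{1,\dots,l+1\}$, say at
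$j$. Connectedness gives $j\leq l$, and our map is multiplication by
$x_{l+1}-x_j$.

By hypothesis $H_{l+1}(\beta)$ is free over $\Z[x_1,\dots,x_{l+1}]$. So this
map is injective, and its cokernel is free over $\Z[x_1,\dots,x_l]$ of graded
rank $p_{l+1}(\beta)$. Both outer terms of \eqref{eq:LES} are now even, so the
connecting maps vanish. The middle term is an extension of two free
$\Z[x_1,\dots,x_l]$-modules, and (R3) follows.
\end{proof}

\subsection{Relations II}\label{subsec:rels2}
The last two relations remove the first strand. One resolution proves both.

\begin{proof}[Proof of (R4) and (R5)]
Write $e_j=e_j(x_1,\dots,x_{l+1})$ and $y=x_{l+1}'$. Let $D$ be the tensor
product of two copies of $R$ over $\Z[e_1,\dots,e_l,x_{l+2},\dots,x_n]$. In
$D[z]$ the difference
\[
f=\prod_{i=1}^{l+1}(z-x_i)-\prod_{i=1}^{l+1}(z-x_i')=\pm(e_{l+1}-e_{l+1}')
\]
does not depend on $z$. We have $D/f=W_{l+1}$, and $f$ is a nonzerodivisor
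because $R$ is free over $R^{S_{l+1}}$. Taking $z=y$ and $z=x_1$ gives
\[
f=(y-x_1)\,g=-\prod_{i=1}^{l+1}(x_1-x_i'),\qquad\text{where }
g=\prod_{i=2}^{l+1}(y-x_i).
\]
So $g$ and $x_1-x_1'$ are nonzerodivisors too. Modulo $x_1-x_1'$, the relations
of $D$ say that $x_2,\dots,x_{l+1}$ and $x_2',\dots,x_{l+1}'$ have the same
elementary symmetric functions. Thus
\[
\bar D:=D/(x_1-x_1')=\Z[x_1]\otimes_\Z W_l ,
\]
with $W_l$ placed on the strands $2,\dots,n$. The element $f$ vanishes in
$\bar D$, and so does $g$ if $l\geq1$.

Resolve $W_{l+1}$ by $q^{l+1}D\xrightarrow{f}D$, with the source in Hochschild
degree $-1$. Taking the Koszul complex of $x_1-x_1'$ on this resolution amounts
to reducing it modulo $x_1-x_1'$ and shifting by $a$. The differential then
vanishes, and $aA^{-1}q^{l+1}=q^l$. So the Koszul complex of $x_1-x_1'$ on
$W_{l+1}$ is quasi-isomorphic to $q^l\bar D\oplus a\bar D$, with zero
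differential.

The terms of $F(\beta)$ are free as right modules. Hence these
quasi-isomorphisms survive tensoring with those terms and forming the Koszul
complex of the remaining $x_i-x_i'$, naturally in the term. With
$C=\HH(F(\beta)W_l)$ we obtain an isomorphism of complexes of $R$-modules
\[
\HH\big(F(\beta^+)W_{l+1}\big)\cong(q^l+a)\,\Z[x_1]\otimes_\Z C .
\]
This proves (R4).

Now let $l\geq1$. The same argument applies to $A_2=D/g$, resolved by
$q^lD\xrightarrow{g}D$. The projection $A_1\to A_2$ lifts to the map of
resolutions which is $y-x_1$ on the source and the identity on the target. So
$\HH(F(\beta^+)U_1)$ is the total complex of
\[
\underline{(q^l+a)\,\Z[x_1]\otimes_\Z C}\ \xrightarrow{\ (y-x_1)\oplus1\ }\
(q^{l-1}+a)\,\Z[x_1]\otimes_\Z C .
\]
This map is injective, and its cokernel is $q^{l-1}C$ with $x_1$ acting as $y$.
By Lemma \ref{lem:UV},
\[
H_l(\beta^+\sigma_1\cdots\sigma_l)\cong
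\kappa^{n-l}\,q^{-l}\,Tq^{l-1}\,\HHH(F(\beta)W_l)=H_l(\beta).
\]
This isomorphism permutes the actions of $x_1,\dots,x_l$ cyclically, so it
preserves freeness. This proves (R5).
\end{proof}

\subsection{The homologies}
Let $v\in\{0,1\}^n$ have its ones in positions $i_1<\dots<i_l$. Let
$w=0^{k_0}10^{k_1}1\cdots10^{k_l}$ be a word which also has $l$ ones. In
$\Br_n$ put
\[
\gamma_v=(\sigma_{i_1-1}\cdots\sigma_1)(\sigma_{i_2-1}\cdots\sigma_2)\cdots
(\sigma_{i_l-1}\cdots\sigma_l),\qquad
\rho_w=X_{l+1}^{k_l}\cdots X_2^{k_1}X_1^{k_0},\qquad
\beta(v,w)=\rho_w\gamma_v .
\]

\begin{proof}[Proof of Theorem \ref{thm:recursion}]
We show that $p(v,w):=p_l(\beta(v,w))$ is defined and satisfies (K0)--(K4)
whenever $(l,\beta(v,w))$ is connected.

The definitions give the following identities, in which $k$ is the number of
ones in $v$ or in $w$:
\begin{align*}
\gamma_{1v}&=\gamma_v^+,&\gamma_{0v}&=\gamma_v^+\sigma_1\cdots\sigma_k,&
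\gamma_{v1}&=\gamma_vX_{k+1},&\gamma_{v0}&=\gamma_v,\\
\rho_{1w}&=\rho_w^+,&\rho_{0w}&=\rho_wX_1,&
\rho_{w1}&=\rho_w,&\rho_{w0}&=X_{k+1}\rho_w .
\end{align*}
In $\rho_w^+$, the braid $\rho_w$ is formed in $\Br_{n-1}$. The braid relations
give $X_1\gamma^+=\gamma X_1$ for all $\gamma\in\Br_{n-1}$. Therefore, if each
word on the left has $l$ ones,
\begin{align*}
\beta(1v,1w)&=\beta(v,w)^+,\\
\beta(0v,1w)&=\beta(v,w1)^+\sigma_1\cdots\sigma_l,\\
\beta(1v,0w)&=\rho_w\gamma_vX_1=\beta(v1,w)\,\sigma_{l-1}\cdots\sigma_1,\\
\beta(0v,0w)&=\rho_w\gamma_vX_1\sigma_1\cdots\sigma_l=\beta(v1,w1)\,J_{l+1}.
\end{align*}
The first three lines give (K1), (K2) and (K3), by (R4), (R5) and (R1). For the
last line, note that $\beta(v1,w1)=\rho_w\gamma_vX_{l+1}$ and
$\beta(v0,w0)=X_{l+1}\rho_w\gamma_v$. These have the same $p_l$ by (R2), so
(R3) gives (K4). For $n=0$ the homology is $\Z$, which is (K0).

Connected pairs lead only to connected pairs, and a connected pair with
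$n\geq1$ has $l\geq1$. Each step lowers the total length of the two words, or
keeps it and lowers the number of zeros, or keeps both and lowers the number of
leading zeros of the first word. So the recursion terminates, and by induction
every $p(v,w)$ in question is defined.

Finally $\beta(0^{n-1}1,0^{N-1}1)=X_1^N$, whose permutation is an $n$-cycle.
Since $W_1=R$, the homology \eqref{eq:normalization} is $q^\delta H_1(X_1^N)$.
It is free over $\Z[x_1]$ of graded rank $q^\delta p(0^{n-1}1,0^{N-1}1)$.
\end{proof}

\section{Combinatorial formulas}\label{sec:sum}

We write $[\mathrm P]$ for $1$ if the statement $\mathrm P$ holds and for $0$
otherwise.

\begin{proof}[Proof of Theorem \ref{thm:sum}]
For $\Delta\in\mathcal I$ and $k\geq k_0:=1-n-N$, define two words, each read
in increasing order of $j$:
\[
v_k=\big([j+N\in\Delta]\big)_{k\leq j<k+n,\ j\notin\Delta},\qquad
w_k=\big([j+n\in\Delta]\big)_{k\leq j<k+N,\ j\notin\Delta}.
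\]
For $k=k_0$ they are $0^{n-1}1$ and $0^{N-1}1$, and for large $k$ they are
empty. If $k\in\Delta$, passing from $k$ to $k+1$ changes nothing. If
$k\notin\Delta$, both words lose their first letter. The letter
$[k+n+N\in\Delta]$ is then appended to the first word if $k+n\notin\Delta$, and
to the second if $k+N\notin\Delta$.

This is one step of (K1)--(K4). Membership of $k+n+N$ in $\Delta$ is forced
except in case (K4), where the two choices are the two terms. Hence the
branches of the recursion correspond bijectively to the sets
$\Delta\in\mathcal I$. The factor $t$ occurs once for each positive integer not
in $\Delta$.

Put $u=k+N$. The number of ones in $v_k$ is $[u\in G]+d(u)$. Rule (K1) is used
when $u\in\Gtop$, and contributes $q^{d(u)}(1+aq^{-d(u)})$. Rule (K4) is used
when $u\notin\Delta$ and $u+n\notin\Delta+N$, and contributes $q^{-d(u)}$. For
$k<k_0$ we have $d(u)=0$. So the total power of $q$ in front of the product
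over $\Gtop$ is
\[
\sum_{u\in\Z}\big([u\in G]-[u+n\notin\Delta+N]\big)\,d(u).
\]
The positive part counts the pairs $g<g'<g+n$ with $g,g'\in G$. The negative
part counts the pairs $g<g'<g+n$ with $g\in G$ and $g'=u+n\notin\Delta+N$. The
difference is $-\codinv(\Delta)$.
\end{proof}

\begin{example}
For $(n,N)=(2,3)$ the sets are $\Z_{\geq0}$ and $\Z_{\geq0}\smallsetminus\{1\}$,
with $G=\{0,1,2\}$ and $G=\{0,2,4\}$. They contribute $q(1+a/q)(1+a)$ and
$t(1+a)$. The sum $(1+a)(q+t+a)$ agrees with $\nabla e_2=s_2+(q+t)s_{11}$.
\end{example}

\section{Connection to the operator $\nabla$}\label{sec:nabla}

In this section the coefficient field is $\Q(q,t,a)$. Rational functions of
$z_1,\dots,z_n$ are expanded in powers of $1/z_i$ and of $z_i/z_j$ for $i<j$,
and $\CT$ denotes the constant term. Vectors in $\Z^n$ are compared entrywise.

\subsection{A constant term formula}
Put
\[
K_n=\prod_{i=1}^n\frac1{1-1/z_i}\ \prod_{i=1}^{n-1}\frac1{1-qtz_i/z_{i+1}}\
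\prod_{i<j}\omega(z_i/z_j).
\]

\begin{proposition}\label{prop:CT}
Let $\phi(z_1,\dots,z_n)$ be a polynomial symmetric in its first $n-1$
variables. Write $\phi(\mu,z)$ for its value when these are the weights of
$\mu\vdash n-1$. Then
\[
\CT(\phi K_n)=\sum_{\lambda\vdash n}\frac{M\Pi_\lambda\tau_\lambda}{w_\lambda}
\sum_\mu c_{\lambda\mu}\,\phi(\mu,\chi_{\lambda/\mu}).
\]
\end{proposition}

\begin{proof}
For $n=1$ both sides are $\phi(1)$. For $n>1$, the constant term in $z_n$ of
$\phi K_n/K_{n-1}$ is a polynomial in $z_1,\dots,z_{n-1}$, symmetric in the
first $n-2$ variables. Apply the induction hypothesis to it, and then the two
identities \eqref{eq:M2}:
\begin{align*}
\CT(\phi K_n)&=\sum_{\mu\vdash n-1}\frac{\Pi_\mu\tau_\mu}{w_\mu}
\CT_z\Big(\phi(\mu,z)\,Y_\mu(z)\,M\sum_\nu\frac{c_{\mu\nu}}{1-qt\chi_{\mu/\nu}/z}
\Big)\\
&=\sum_{\mu\vdash n-1}\frac{\Pi_\mu\tau_\mu}{w_\mu}
\CT_z\Big(\phi(\mu,z)\big((1-z)Y_\mu(z)+z\big)\Big)\\
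&=\sum_{\mu\vdash n-1}\frac{\Pi_\mu\tau_\mu}{w_\mu}\sum_\lambda
d_{\lambda\mu}\,\chi_{\lambda/\mu}(1-\chi_{\lambda/\mu})\,
\phi(\mu,\chi_{\lambda/\mu}).
\end{align*}
In the last step we used that $z\phi(\mu,z)$ has no constant term. Now apply
\eqref{eq:M3}.
\end{proof}

Take $\phi=\prod z_i^{m-1}(z_i+a)$ and use $\sum_\mu c_{\lambda\mu}=b_\lambda$.
By \eqref{eq:M1}, the right side becomes
$\sum_k\ip{\nabla^me_n,h_ke_{n-k}}a^k$. To regroup the left side, define
\[
\Gamma=\prod_i\frac{1+a/z_i}{1-1/z_i},\qquad
\Theta=\prod_{i<j}\frac{1-z_i/z_j}{1-qz_i/z_j},\qquad
\Omega(x_1,\dots,x_n;z)=\frac{\prod_{i<j}(1-qx_i/z_j)}{\prod_{i\leq j}(1-x_i/z_j)},
\]
where $\Omega$ is a power series in the $x_i$. We obtain
\begin{equation}\label{eq:CT}
\sum_k\ip{\nabla^me_n,h_ke_{n-k}}a^k=
\CT\Big((z_1\cdots z_n)^m\,\Gamma\,\Theta\,\Omega(0,tz_1,\dots,tz_{n-1};z)\Big).
\end{equation}

\subsection{Nonsymmetric Hall-Littlewood polynomials}
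The Demazure-Lusztig operators
\[
\TT_if=qf+\frac{z_{i+1}-qz_i}{z_{i+1}-z_i}\,(s_if-f)
\]
act on polynomials and on Laurent polynomials. They commute with multiplication
by $s_i$-invariant functions and satisfy the braid relations \cite{Lus85}. For
$\alpha\in\Z^n$ put $E_\alpha=\TT_wz^{\alpha^\circ}$, where $\alpha^\circ$ is
the weakly decreasing rearrangement of $\alpha$ and $w$ is the shortest
permutation with $w\alpha^\circ=\alpha$. Then
\begin{equation}\label{eq:TE}
\TT_iE_\alpha=E_{s_i\alpha}\ \text{ if }\alpha_i>\alpha_{i+1},\qquad
\TT_iE_\alpha=qE_\alpha\ \text{ if }\alpha_i=\alpha_{i+1}.
\end{equation}
For the second formula, note that $\TT_i\TT_w=\TT_w\TT_j$ for some $s_j$ fixing
$\alpha^\circ$. A statement about all $E_\alpha$ can thus be proved by checking
it for decreasing $\alpha$, and then passing from $\alpha$ to $s_i\alpha$ when
$\alpha_i>\alpha_{i+1}$. We call this \emph{induction on inversions}.

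The polynomial $\TT_iz^\alpha$ involves only exponents on the segment from
$\alpha$ to $s_i\alpha$. If $\alpha_i>\alpha_{i+1}$, it equals $z^{s_i\alpha}$
plus terms with exponents strictly inside that segment. So $E_\alpha-z^\alpha$
involves only monomials of the same degree whose exponents have a smaller sum
of squares. Hence the $E_\alpha$ form a basis of the Laurent polynomials, and
those with $\alpha\geq0$ form a basis of the polynomials. The definition also
gives
\begin{equation}\label{eq:shift}
z_1\cdots z_n\,E_\alpha=E_{\alpha+(1^n)},\qquad
E_{(\rr,0)}=E_\rr(z_1,\dots,z_{n-1})\ \text{ for }\rr\in\Z_{\geq0}^{n-1}.
\end{equation}

\begin{lemma}\label{lem:restrict}
Let $\alpha\geq0$. Then $E_\alpha|_{z_j=0}$ is zero if $\alpha_j>0$. If
$\alpha_j=0$, it is the polynomial $E_{\hat\alpha}$ in the remaining variables,
where $\hat\alpha$ is $\alpha$ with its $j$-th entry deleted.
\end{lemma}

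\begin{proof}
This is clear for decreasing $\alpha$, and we use induction on inversions. Let
$\alpha_i>\alpha_{i+1}$ and $f=E_\alpha$, so that $f|_{z_i=0}=0$. For
$j\neq i,i+1$, setting $z_j=0$ commutes with $\TT_i$. For the other two values
of $j$, the formula for $\TT_i$ gives
$(\TT_if)|_{z_i=0}=(s_if)|_{z_i=0}$ and
$(\TT_if)|_{z_{i+1}=0}=q\,(s_if)|_{z_{i+1}=0}=0$.
\end{proof}

Define Laurent polynomials $E_\beta^*$ by
$\Omega(x;z)=\sum_{\beta\geq0}E_\beta(x)E_\beta^*(z)$.

\begin{lemma}\label{lem:cauchy}
For $\alpha\in\Z^n$ and $\beta\geq0$ we have
$\CT(E_\alpha E_\beta^*\Theta)=[\alpha=\beta]$.
\end{lemma}

\begin{proof}
Put $\pr(f)=\CT_z\big(f(z)\,\Omega(x;z)\,\Theta\big)$. We must show that
$\pr(E_\alpha)$ is $E_\alpha(x)$ if $\alpha\geq0$, and is zero otherwise.

Let $f$ be a polynomial. Negative powers of $z_1$ occur only in the factor
$1/(1-x_1/z_1)$, so taking the constant term in $z_1$ substitutes $z_1=x_1$ in
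the rest. The factors of $\Omega$ and $\Theta$ which involve $x_1$ then cancel.
Repeating this for $z_2,\dots,z_n$ gives $\pr(f)=f(x)$.

If $\alpha$ is decreasing and $\alpha_n<0$, then $\pr(z^\alpha)=0$, because
$\Omega\Theta$ contains no positive power of $z_n$. It remains to show that
$\pr$ commutes with $\TT_i$. We have
$\Theta\,(\TT_i-q)f=\Theta_i\,(s_if-f)$, where $\Theta_i$ is $\Theta$ with its
$(i,i+1)$ factor omitted. Since $\Theta_i$ is $s_i$-invariant, $\TT_i$ is
self-adjoint for the bilinear form $\CT(fg\Theta)$. So it suffices to check
that $\TT_i$ has the same effect on $\Omega$ whether it acts on $x$ or on $z$.
Up to a factor which is $s_i$-invariant in $x$ and in $z$ separately, $\Omega$
equals $(1-qx_i/z_{i+1})(1-x_{i+1}/z_i)$. In either set of variables,
$\TT_i-q$ sends this to $(qx_i-x_{i+1})(q/z_{i+1}-1/z_i)$.
\end{proof}

By Lemma \ref{lem:restrict} and \eqref{eq:shift},
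\[
\Omega(0,tz_1,\dots,tz_{n-1};z)=\sum_{\rr\in\Z_{\geq0}^{n-1}}
t^{|\rr|}E_{(\rr,0)}(z)E^*_{(0,\rr)}(z),
\]
where $|\rr|=r_1+\dots+r_{n-1}$. So \eqref{eq:CT} and Lemma \ref{lem:cauchy}
give
\begin{equation}\label{eq:trace}
\sum_k\ip{\nabla^me_n,h_ke_{n-k}}a^k=\sum_{\rr\in\Z_{\geq0}^{n-1}}t^{|\rr|}\cdot
\big(\text{coefficient of $E_{(0,\rr)}$ in }\Gamma E_{(\rr,0)+(m^n)}\big).
\end{equation}

\subsection{Multiplication by $\Gamma$}
For $I\subset\{1,\dots,n\}$ let $\one_I$ be the indicator vector, and put
\[
\iota(\alpha,I)=\#\{i<j\mid i\notin I,\ j\in I,\ \alpha_j=\alpha_i+1\}.
\]

\begin{lemma}\label{lem:pieri}
We have
$\prod_i(1+a/z_i)\,E_\alpha=\sum_Ia^{|I|}q^{\iota(\alpha,I)}E_{\alpha-\one_I}$.
\end{lemma}

\begin{proof}
Let $\alpha$ be decreasing, so that $\iota(\alpha,I)=0$. The vector
$\alpha-\one_I$ is sorted by exchanging adjacent entries which differ by one.
Since $\TT_iz_i=z_{i+1}$, we get $E_{\alpha-\one_I}=z^{\alpha-\one_I}$, and the
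formula holds.

Now assume the formula for some $\alpha$ with $\alpha_i>\alpha_{i+1}$, and
apply $\TT_i$. Suppose that $i\in I$, $i+1\notin I$ and
$\alpha_i=\alpha_{i+1}+1$. Then $\TT_i$ multiplies $E_{\alpha-\one_I}$ by $q$,
and $\iota(s_i\alpha,s_iI)=\iota(\alpha,I)+1$. In all other cases $\TT_i$ sends
$E_{\alpha-\one_I}$ to $E_{s_i(\alpha-\one_I)}$, and
$\iota(s_i\alpha,s_iI)=\iota(\alpha,I)$. This gives the formula for
$s_i\alpha$.
\end{proof}

For $\beta\leq\alpha$ define the following numbers, using intervals of
integers:
\begin{gather*}
h(\alpha,\beta)=\sum_{i<j}\#\big([\beta_i,\alpha_i]\cap[\beta_j,\alpha_j)\big),\\
d_k(\alpha,\beta)=\#\{i<k\mid\alpha_k-1\in[\beta_i,\alpha_i)\}
+\#\{j>k\mid\alpha_k\in[\beta_j,\alpha_j)\}.
\end{gather*}

\begin{proposition}\label{prop:product}
We have
\[
\Gamma E_\alpha=\sum_{\beta\leq\alpha}q^{h(\alpha,\beta)}
\prod_{k:\ \beta_k<\alpha_k}\big(1+aq^{-d_k(\alpha,\beta)}\big)\,E_\beta .
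\]
\end{proposition}

\begin{proof}
Define a linear operator by
$LE_\alpha=\sum_{\beta\leq\alpha}q^{h(\alpha,\beta)}E_\beta$. It acts on formal
sums of homogeneous Laurent polynomials whose degrees are bounded above.

Fix $\beta\leq\alpha$, a set $I\subset\{k\mid\beta_k<\alpha_k\}$, and a pair
$i<j$. When $\alpha$ is replaced by $\alpha-\one_I$, the set
$[\beta_i,\alpha_i]\cap[\beta_j,\alpha_j)$ loses exactly the following
elements, each listed once:
\begin{itemize}
\item $\alpha_i$, if $i\in I$ and $\alpha_i\in[\beta_j,\alpha_j)$;
\item $\alpha_j-1$, if $j\in I$ and $\alpha_j-1\in[\beta_i,\alpha_i)$;
\item $\alpha_j-1$, if $j\in I$, $i\notin I$ and $\alpha_j-1=\alpha_i$.
\end{itemize}
Summing over pairs gives
$\iota(\alpha,I)+h(\alpha-\one_I,\beta)=h(\alpha,\beta)-\sum_{k\in I}d_k(\alpha,\beta)$.
By Lemma \ref{lem:pieri}, the right side of the proposition is therefore
$L\big(\prod(1+a/z_i)E_\alpha\big)$.

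Now set $a=-1$. If $\beta\neq\alpha$, consider the indices $k$ with
$\beta_k<\alpha_k$, and take the smallest one among those with $\alpha_k$
maximal. It has $d_k=0$, so the coefficient of $E_\beta$ vanishes. Hence
$L\big(\prod(1-1/z_i)E_\alpha\big)=E_\alpha$ for all $\alpha$. This says that
$L$ is multiplication by $\prod(1-1/z_i)^{-1}$.
\end{proof}

\subsection{Relation to the homology}

\begin{proof}[Proof of Theorem \ref{thm:nabla}]
Let $N=nm+1$, so that $\delta=m\binom n2$. We evaluate \eqref{eq:trace} with
Proposition \ref{prop:product}. Put $\alpha=(\rr,0)+(m^n)$. Since
$\alpha\geq(1^n)$ and $\rr\geq0$, replacing $(0,\rr)$ by $\beta=(-1,\rr)$
changes none of the conditions or exponents in that proposition.

Identify $(\ell,i)\in\Z\times\{1,\dots,n\}$ with the integer $n(\ell+1)+1-i$.
The $n-1$ integers following $(\ell,k)$ are the $(\ell,i)$ with $i<k$ and the
$(\ell+1,j)$ with $j>k$. Put $\Delta=\{(\ell,i)\mid\ell\geq\beta_i\}$. As $\rr$
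varies, $\Delta$ runs once through the subsets of $\Z_{\geq0}$ which contain
$0$, meet every residue class modulo $n$, and are closed under adding $n$.
Moreover
\[
\area(\Delta)=|\rr|,\qquad \Delta+N=\{(\ell,i)\mid\ell\geq\alpha_i\}.
\]
So $\beta\leq\alpha$ if and only if $\Delta\in\mathcal I$, and then
$G=\{(\ell,i)\mid\beta_i\leq\ell<\alpha_i\}$. The elements of $\Gtop$ are the
$u=(\alpha_k-1,k)$ with $\beta_k<\alpha_k$, and for these
$d(u)=d_k(\alpha,\beta)$.

It remains to show that $h(\alpha,\beta)+\codinv(\Delta)=\delta$. A pair $i<j$
contributes to $\codinv(\Delta)$ the number of $\ell\in[\beta_j,\alpha_j)$ with
$\ell<\beta_i$, plus the number of $\ell\in(\beta_i,\alpha_i]$ with
$\ell<\beta_j$. These two sets and $[\beta_i,\alpha_i]\cap[\beta_j,\alpha_j)$
partition the interval
$\min(\beta_i,\beta_j-1)<\ell\leq\min(\alpha_i,\alpha_j-1)$. Therefore
\[
h(\alpha,\beta)+\codinv(\Delta)=\nu(\alpha)-\nu(\beta),\qquad\text{where }
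\nu(\alpha)=\sum_{i<j}\min(\alpha_i,\alpha_j-1).
\]
Both $\nu(\rr,0)$ and $\nu(-1,\rr)$ equal $\nu(\rr)-(n-1)$. Hence
$\nu(\alpha)-\nu(\beta)=m\binom n2=\delta$.
\end{proof}

This completes the proof of the formula in Theorem \ref{thm:main}.

\subsection{Dyck paths and parking functions}
We finish by translating the answer into the language of
\cite{HHLRU05,Son05}. Put $r_0=r_n=0$. The vectors $\rr$ which contribute to
\eqref{eq:trace} are those with $r_{k-1}\leq r_k+m$ for all $k$. This says that
$(r_n,\dots,r_1)$ is the area sequence of an $m$-Dyck path. Call row $k$ a
\emph{peak} if $r_{k-1}<r_k+m$.

Let $i<j$. If $r_i\geq r_j$, say that row $j$ \emph{attacks} row $i$ at
distance $r_i-r_j$. Otherwise row $i$ attacks row $j$ at distance $r_j-r_i-1$.
An $m$-parking function labels the rows by $1,\dots,n$, so that a row $k$ which
is not a peak has a smaller label than row $k-1$. Its area is $|\rr|$. Its
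reading word lists the labels with each row before its attackers. Write
$x_+=\max(x,0)$. A pair of rows at distance $\epsilon$ contributes
$(m-\epsilon)_+$ to $\dinv$ if the attacker has the smaller label, and
$(m-1-\epsilon)_+$ otherwise.

\begin{corollary}\label{cor:parking}
The polynomial $\ip{\nabla^me_n,h_ke_{n-k}}$ is the sum of $t^{\area}q^{\dinv}$
over the $m$-parking functions whose reading word is a shuffle of
$(n-k,\dots,1)$ and $(n-k+1,\dots,n)$.
\end{corollary}

\begin{proof}
Such a parking function is determined by the set $I$ of rows with labels
greater than $n-k$. An attacker has the larger label exactly when it lies in
$I$, so $I$ can be any set of $k$ peaks. Take $\alpha_i=r_i+m$ and
$\beta_i=r_{i-1}$. By \eqref{eq:trace} and Proposition \ref{prop:product}, it
suffices to check two things: that $h=\sum(m-\epsilon)_+$ over all pairs of
rows, and that for a peak $j$ the number $d_j$ counts the rows attacked by $j$
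at distance less than $m$.

For the first, we have
\[
h=\sum_{i<j}\big((\alpha_i+1-\beta_j)_+-(\alpha_i+1-\alpha_j)_+
-(\beta_i-\beta_j)_++(\beta_i-\alpha_j)_+\big).
\]
Shift the indices so that every term is a function of $x=r_i-r_j$ with
$1\leq i<j\leq n$. The boundary terms are $-|\rr|$ from the first sum and
$+|\rr|$ from the third, and the fourth has none because $r_{i-1}\leq r_i+m$.
This leaves $\sum_{i<j}\big((x+m+1)_+-(x+1)_+-x_++(x-m)_+\big)$, whose summand
is $(m-\epsilon)_+$.

For the second, we have
\[
d_j=\sum_{i<j}\big([r_{i-1}<r_j+m]-[r_i<r_j]\big)
+\sum_{i>j}\big([r_{i-1}\leq r_j+m]-[r_i\leq r_j]\big).
\]
Since $r_0=r_n=0$ and $j$ is a peak, we may replace $r_{i-1}$ by $r_i$ in both
sums. This gives the required count.
\end{proof}

The sums in Corollary \ref{cor:parking} are the higher Catalan and Schr\"oder
polynomials in their combinatorial form. They are symmetric in $q$ and $t$
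because $K_n$ is, so it does not matter which variable records the area.

\end{document}
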